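# How much feedback is needed when the delay is fixed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect feedback greatly improves the tradeoff between bit error probability and fixed end-to-end delay. This paper asks how much of that gain survives when the feedback crosses a noisy or rate-limited link. For every discrete memoryless channel (DMC) with positive transition probabilities, and every discrete memoryless feedback link, we determine the fixed-delay error exponent to first order in the gap $\Delta$ to capacity. The answer is a single-letter formula. For a noiseless link of rate $R_f>0$ it reads
$$\min\Big\{\frac{2C\Delta}{V},\ \frac{2C(\Delta+R_f)}{V+2C}\Big\}+o(\Delta),$$
where $C$ and $V$ are the capacity and dispersion of the forward channel. A general link attains the slope of the uncertainty-focusing bound exactly when its capacity is asymptotically at least the exponent sought. The upper bound comes from error events that the feedback fails to report. A delay-universal tree code meets it.

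## I. Introduction

If every bit of a stream must be decoded by a deadline with error probability $\epsilon$, the delay has to be about $\ln(1/\epsilon)/E$, where $E$ is the fixed-delay error exponent. At a rate $\Delta$ below capacity, $E$ is of order $\Delta^2$ without feedback. Sahai [1] showed that noiseless output feedback raises it to order $\Delta$. He also gave an upper bound, the uncertainty-focusing bound, which is close to $2C\Delta/V$.

Noiseless output feedback is rarely available. The first open problem in the conclusions of [1] is to find out what quality of feedback these gains require. An answer needs both a code and a converse that is sensitive to the feedback link.

We give both, and they agree to first order in $\Delta$. The link matters through two quantities. A mutual information measures its ability to confirm what the decoder believes. A divergence measures its ability to raise an alarm. The results concern the slope of the exponent at capacity, and do not give its exact value at a fixed rate.

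The example below explains the formula. Section II reviews earlier work and Section III states the results. Section IV proves the upper bound, and Section V gives the matching code.

### A. A simple example using the BSC

Take a binary symmetric channel (BSC) with crossover probability $0.02$ and a noiseless feedback link of rate $R_f$. Put $v=V/(2C)$, which is about $0.25$ here. Heuristically, a system aiming at exponent $\alpha$ spends its gap to capacity on two things.

The first is its queue. The encoder slows down when the channel is bad, and the waiting time has tail exponent $\alpha$ only if $v\alpha$ nats per channel use are left spare.

The second is noticing that the channel is bad. Noise can carry the output to a sequence that is typical for another message, and the decoder then has no reason to complain. Making this as rare as $e^{-\alpha d}$ over $d$ channel uses takes $\alpha d$ nats of checking. A hash sent over the link supplies $R_fd$ of them. The remainder must be forward redundancy. Hence
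$$\Delta\approx v\alpha+(\alpha-R_f)^+ .$$

We prove that this accounting is correct and that no code can evade it. In the example, feedback of arbitrarily small positive rate gives $\alpha\approx0.80\Delta$. The exponent grows linearly with $R_f$ until both equal $4.01\Delta$. Further feedback does not change the slope.

## II. Background

### A. Fixed-delay codes

Without feedback, the sphere-packing exponent bounds the fixed-delay exponent. Pinsker [2] proved this for the BSC, Sahai [1] for symmetric channels, and Palaiyanur and Sahai [3] in general. Near capacity this exponent is about $\Delta^2/(2V)$ [4].

With perfect feedback, [1] attains the uncertainty-focusing bound for erasure channels and for symmetric channels with positive zero-error capacity. For general channels it attains the smaller slope $1/(v+C/E_0(1))$, where $E_0(1)$ is the cutoff rate. Lalitha, Khina and Javidi [5] analyze causal posterior matching on the BSC, also with perfect feedback.

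The closest work on imperfect feedback is Sahai's [6]. It attains the uncertainty-focusing bound at high rates when both directions are erasure channels. An erasure channel never misleads its receiver, so the cost of checking does not arise there.

### B. Variable-length codes

Several ideas used here come from systems without hard deadlines. Forney's decision-feedback rule [7] turns a rate margin into an equal amount of reliability near capacity. Burnashev [8] found the optimal exponent with full feedback. Draper, Sahai and coauthors [9], [10] send hashes of tentative decisions over a limited or noisy link. In [10], a feedback capacity above the target exponent is a sufficient condition under soft deadlines. Highly protected alarm messages are studied in [11]. Our code also draws on tree codes for interaction [12] and on powers of the posterior as a potential function [13].

### C. Tools

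Logarithms are natural. Gallager's function is
$$E_0(\rho,q)=-\ln\sum_y a_y^{1+\rho},\qquad a_y=\sum_xq(x)P(y|x)^{1/(1+\rho)},$$
and $E_0(\rho)=\max_qE_0(\rho,q)$. By [14, Theorem 5.6.5], a maximizing $q$ satisfies
$$\sum_yP(y|x)^{1/(1+\rho)}a_y^{\rho}\ge e^{-E_0(\rho)}\quad\text{for all }x. \tag{1}$$

We also use small-set expansion, the form that hypercontractivity takes for indicator functions [15], [16]. For each $p>0$ there is $c_0>0$ with the following property. Let $Y$ have $n$ iid coordinates with law $Q$, where $\min_yQ(y)\ge p$. Form $Y'$ by redrawing each coordinate from $Q$ independently with probability $\delta$. Then for all $n$, $\delta$ and sets $A$,
$$\Pr(Y\in A,\ Y'\in A)\le Q^n(A)^{1+c_0\delta}. \tag{2}$$

## III. Main results and examples

The forward channel is a DMC $P$ with capacity $C>0$ and with $P(y|x)>0$ for all $x,y$. Let $Q^*$ be its capacity-achieving output law, and let $\imath(x,y)=\ln[P(y|x)/Q^*(y)]$. The dispersion $V$ is the least variance of $\imath(X,Y)$ over capacity-achieving input laws. Positivity of $P$ implies $V>0$. We write
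$$R=C-\Delta,\qquad R'=R/\ln2,\qquad v=V/(2C).$$
A channel or distribution applied to a sequence denotes the product over its letters.

**Definition 3.1.** A *feedback link* $(F,\tau)$ is a DMC $F(z|u)$, independent of $P$, that is used $\lfloor\tau n\rfloor$ times in the first $n$ time steps. Here $\tau>0$.

The message bits $B_i$ are iid and fair. In step $n$ the encoder chooses $X_n$ from $B_1^{\lfloor R'n\rfloor}$ and the link outputs of earlier steps. The decoder receives $Y_n$ and chooses that step's link inputs from $Y_1^n$. A *delay-$d$ decoder* estimates $B_i$ at time $\lceil i/R'\rceil+d$. As in [1], the two sides may share common randomness.

**Definition 3.2.** The exponent $\alpha$ is *achievable* if, along some sequence of delays $d\to\infty$, there are codes with
$$\sup_i\Pr(\widehat B_i\ne B_i)\le e^{-(\alpha-o(1))d}.$$
The supremum of such $\alpha$ is $E(R,\tau)$. The exponent is achievable in an *anytime* fashion if the same forward and feedback encoders serve all large $d$.

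**Definition 3.3.** Let $\pi$ be a joint law of two link inputs $(\tilde U,U)$, and let $Z$ be the link output when $U$ is sent. Put
$$I_\pi=I(U;Z\mid\tilde U),\qquad D_\pi=\mathbb E\,D\big(F(\cdot|U)\,\|\,F(\cdot|\tilde U)\big)\in[0,\infty].$$
For $\lambda>0$, define
$$f(\lambda)=\sup_\pi\ \min\Big\{\frac1v,\ \frac{1+\lambda I_\pi}{1+v},\ \lambda D_\pi\Big\}. \tag{3}$$

In our code, $U$ is a letter of a hash and $\tilde U$ is a letter of the alarm. The three terms of (3) correspond to a long queue, an undetected decoding error and an unheard alarm.

### A. Main results

**Theorem 3.1 (Upper bound).** As $\Delta\to0$,
$$E(C-\Delta,\tau)\le\Delta f(\tau/\Delta)+o(\Delta),$$
uniformly over all links $(F,\tau)$.

**Theorem 3.2 (Achievability).** Fix $F$, $\lambda>0$ and $0<\bar\alpha<f(\lambda)$. Let $\tau$ vary with $\Delta$ so that $\liminf\tau/\Delta\ge\lambda$. For all small $\Delta$, the exponent $\bar\alpha\Delta$ is achievable at rate $C-\Delta$ in an anytime fashion.

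Together, the theorems give
$$\boxed{\ \frac{E(C-\Delta,\tau)}{\Delta}\longrightarrow f(\lambda)\quad\text{as }\Delta\to0,\ \ \frac{\tau}{\Delta}\to\lambda\in(0,\infty).\ }$$

**Corollary 3.1 (Rate-limited feedback).** For a noiseless link carrying $R_f$ nats per forward channel use,
$$E=\min\Big\{\frac{\Delta}{v},\ \frac{\Delta+R_f}{1+v}\Big\}+o(\Delta),$$
uniformly in $R_f>0$.

**Corollary 3.2 (The required feedback).** Let $C_F$ be the capacity of $F$, and let $C_1(F)=\max_{u,u'}D(F(\cdot|u)\|F(\cdot|u'))$.

1. The perfect-feedback slope $f(\lambda)=1/v$ holds if and only if $\lambda C_F\ge1/v$.
2. If $\lambda C_1(F)\le1/(1+v)$, then $f(\lambda)=\lambda C_1(F)$.

Thus a link is as good as perfect feedback, to first order, exactly when its capacity $\tau C_F$ reaches the target exponent $\Delta/v$. A very weak link is governed by its Burnashev constant instead.

### B. Numerical examples

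Let $P$ and $F$ both be BSCs with crossover probability $0.02$. Then $C=C_F\approx0.595$, $V\approx0.297$ and $C_1(F)\approx3.74$. By symmetry and concavity, it suffices to let $U$ differ from $\tilde U$ with a probability $x\in[\frac12,1]$ that does not depend on $\tilde U$.

| $\lambda=\tau/\Delta$ | Slope $f(\lambda)$ | Limiting event |
|---|---|---|
| below $0.214$ | $3.74\lambda$ | unheard alarm, with $x=1$ |
| $0.214$ to $0.575$ | rises from $0.80$ to $1.07$ | unheard alarm and undetected error, with $\frac12<x<1$ |
| $0.575$ to $6.74$ | $0.800+0.476\lambda$ | undetected error and queueing, with $x=\frac12$ |
| above $6.74$ | $4.01$ | queueing alone |

The scheme of [1] has slope $0.63$ on this channel with perfect feedback. Corollary 3.1 exceeds this with feedback of arbitrarily small rate.

## IV. Upper-bounding the fixed-delay reliability function with limited feedback

We run the code over a slightly worse channel and track how much of that channel it wastes. A code that wastes little during some window can be driven into an error that its feedback does not report. A code that always wastes more builds up a backlog too quickly.

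Fix $\kappa\in(0,\frac12)$. In this section, the meaning of "small $\Delta$" and the constants in $O(\Delta)$ and $O(\Delta^2)$ depend only on $P$ and $\kappa$. Put
$$\Phi=\Delta f(\tau/\Delta),\qquad \alpha_1=\Phi+\kappa\Delta,\qquad \rho=\alpha_1/R,$$
$$w_0=E_0(\rho)/\rho-R,\qquad w_1=\Delta-v\Phi .$$
Since $0\le\Phi\le\Delta/v$, we have $\rho=O(\Delta)$ and $0\le w_1\le\Delta$. By Appendix A, $w_0=\Delta-v\alpha_1+o(\Delta)$. So $w_0<w_1$ for small $\Delta$.

Fix such a $\Delta$, and suppose that an exponent
$$\alpha>(1+2\kappa)\alpha_1+\kappa\Delta \tag{4}$$
is achievable. We derive a contradiction. Since $\kappa$ is arbitrary, this proves Theorem 3.1.

### A. A tilted channel and the profile of a code

Let $q$ attain $E_0(\rho)$, and define
$$Q(y)=e^{E_0(\rho)}a_y^{1+\rho},\qquad G(y|x)\propto P(y|x)^{1/(1+\rho)}Q(y)^{\rho/(1+\rho)} .$$
This is the usual tilt toward the Rényi center; see [17]. By (1), the normalizing sum for $G(\cdot|x)$ is at least $e^{-E_0(\rho)/(1+\rho)}$. Hence
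$$\ln\frac{G(y|x)}{P(y|x)}+\rho\ln\frac{G(y|x)}{Q(y)}\le E_0(\rho)\quad\text{for all }x,y. \tag{5}$$
Also $Q(y)\ge\min P$ and $G=P+O(\Delta)$, so $D(G(\cdot|x)\|P(\cdot|x))=O(\Delta^2)$.

Run the delay-$d$ code over $G$, with the true link, for $t_{\max}d$ steps. Here $t_{\max}=2+R/(w_1-w_0)$. Probabilities refer to this run unless stated otherwise. All conditional laws and likelihoods are taken at a fixed value of the common randomness, which is then averaged out.

Let $M$ be the message bits that arrive during the run. Let $H_n$ consist of the outputs of both channels through step $n$. Define the *cost*, the *information* and the *waste* by
$$\Lambda_n=\sum_{j\le n}\ln\frac{G(Y_j|X_j)}{P(Y_j|X_j)},\qquad N_n=\ln\frac{\Pr(M|H_n)}{\Pr(M)},\qquad W_n=\sum_{j\le n}\ln\frac{\Pr(Y_j|H_{j-1})}{Q(Y_j)}.$$
The link's factors cancel in Bayes' rule, so
$$N_n+W_n=\sum_{j\le n}\ln\frac{G(Y_j|X_j)}{Q(Y_j)}. \tag{6}$$
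Since $\Pr(M,H_n)=e^{N_n}\Pr(M)\Pr(H_n)$, any list $\mathcal L$ determined by $H_n$ satisfies
$$\Pr(B_1^k\in\mathcal L,\ N_n\le x)\le|\mathcal L|\,2^{-k}e^{x}. \tag{7}$$

Call the multiples of $\kappa$ in $[0,t_{\max}]$ *grid times*. Consider the vector of values of $(\Lambda_n,N_n,W_n)/d$ at $n=\lfloor td\rfloor$, for all grid times $t$. It is bounded, so it converges in law along a subsequence of delays. Restrict to that subsequence.

Choose a point $(\Lambda(t),N(t),W(t))_t$ in the support of the limit, and call it the *profile*. For $\epsilon>0$, let $\mathcal E_\epsilon$ be the event that every coordinate is within $\epsilon$ of the profile. Then $\liminf_d\Pr(\mathcal E_\epsilon)>0$.

**Lemma 4.1.** The profile vanishes at $t=0$ and has the following properties.

1. $\Lambda\ge0$, $W$ is nondecreasing, and $\Lambda(b)-\Lambda(a)\le(b-a)O(\Delta^2)$ for $a<b$.
2. $\Lambda(t)+\rho\,(N(t)+W(t))\le tE_0(\rho)$.
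3. Suppose $\Lambda(t)<\alpha$ and $\epsilon$ is small. The probability that $\mathcal E_\epsilon$ holds and some bit due by time $td$ is wrong tends to zero. Moreover $N(t)\ge R(t-1)$.

*Proof.* Both $e^{-\Lambda_n}$ and $e^{-(W_{n'}-W_n)}$, for $n'>n$, have mean one. Markov's inequality gives the first two claims of part 1. The increments of $\Lambda_n$ are bounded and have conditional mean $O(\Delta^2)$, so the weak law for martingales gives the third. Part 2 follows from (5) and (6).

For part 3, change measure from $G$ to $P$ and take a union bound over $O(d)$ bits. The probability in question is at most $e^{(\Lambda(t)+\epsilon-\alpha+o(1))d}$, which tends to zero. Thus, with probability bounded away from zero, $\mathcal E_\epsilon$ holds and all due bits are correct. Apply (7) with the decoder's estimate as a list of size one, and let $\epsilon\to0$. $\Diamond$

### B. A window with too little waste

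**Lemma 4.2.** Let $a<b$ be grid times with $T=b-a\le2$, and put $w=(W(b)-W(a))/T$. Suppose that
$$\Lambda(b)<\alpha,\qquad R(b-1)\ge N(a)+\kappa R,\qquad w\le\Delta,$$
and that
$$\min\{w+\tau I_\pi,\ \tau D_\pi\}\le\Phi\quad\text{for every }\pi. \tag{8}$$
Then $\alpha\le\Lambda(a)+\Phi T+O(\Delta^2)$.

*Proof.* The *window* consists of steps $\lfloor ad\rfloor+1,\dots,\lfloor bd\rfloor$. Write $H=H_{\lfloor ad\rfloor}$. In this proof $X,Y,U,Z$ denote the sequences inside the window. For fixed $H$, the link input is a function $u(Y)$, and $X$ is a function of $(M,Z)$.

Let $k$ be the number of bits due by the end of the window. For fixed $H$, let $\varphi(Y)$ be the decoder's estimate of them. A *cell* is a level set of $\varphi$. Call a cell *small* if its $Q$-measure is at most $e^{-\kappa Rd/2}$.

Take $c_0$ from (2) with $p=\min P$, and define $\delta=O(\Delta)$ by
$$c_0\delta\kappa R/2=3(1+1/v)\Delta .$$
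Let $S$ contain each step of the window independently with probability $\delta$. Form $\tilde Y$ from $Y$ by redrawing the letters in $S$ from $Q$. These choices do not affect the run. Put
$$\tilde U=u(\tilde Y),\qquad \mathcal O=(H,S,\tilde Y,Z),\qquad G_\delta=(1-\delta)G+\delta Q .$$

Summing (2) over the small cells shows that a pair distributed as in (2) lies in a common small cell with probability at most
$$e^{-3(1+1/v)\Delta d}\le e^{-((w+\Phi)T+\Delta)d}. \tag{9}$$

*Step 1: a good event.* Take $\epsilon>0$ small, with $6\epsilon<\Delta$. Outside an event of vanishing probability, the following hold on $\mathcal E_\epsilon$.

(a) $\varphi(Y)=B_1^k$, and $Y$ lies in a small cell. The first claim is Lemma 4.1(3). For the second, at most $e^{\kappa Rd/2}$ cells are not small. By (7), the probability that $\mathcal E_\epsilon$ holds and $B_1^k$ labels one of them is at most a constant times $e^{-(\kappa R/2-\epsilon)d}$.

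(b) Every sequence $y'$ that agrees with $Y$ outside $S$ satisfies
$$G_\delta(y'|X)\le e^{O(\Delta^2)d}P(y'|X). \tag{10}$$
Indeed, $\ln(G_\delta/P)$ has conditional mean at most $D(G(\cdot|x)\|P(\cdot|x))=O(\Delta^2)$ under $G$. The weak law gives (10) for $y'=Y$. Changing one letter alters the log ratio by $O(\Delta)$, and $|S|\le3\delta d$ with probability tending to one.

(c) The joint type of $(\tilde U,U,Z)$ is within $o(1)$ of $\pi(\tilde u,u)F(z|u)$, where $\pi$ is the joint type of $(\tilde U,U)$. This is the weak law again. Given the past and the current letters of $\tilde U$ and $U$, a link output has law $F(\cdot|u)$.

There are polynomially many joint types. Fix one that occurs together with $\mathcal E_\epsilon$ and (a)–(c) with probability at least a negative power of $d$. Let $\pi$ be its $(\tilde U,U)$ marginal, and let $\hat F(z|\tilde u)$ be its conditional law of $Z$ given $\tilde U$. The number of link uses in the window differs from $\tau Td$ by a bounded amount. By (c) and the uniform continuity of entropy, for large $d$ this type forces
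$$F(Z|U)\le e^{(\tau TI_\pi+\epsilon)d}\,\hat F(Z|\tilde U), \tag{11}$$
$$F(Z|U)\le e^{(\tau TD_\pi+\epsilon)d}\,F(Z|\tilde U)\quad\text{if }D_\pi<\infty. \tag{12}$$

Finally, require
$$\Pr(S,\tilde Y,Z\mid H)\ge e^{-\epsilon d}\,\Pr(S)\,Q(\tilde Y)\,\hat F(Z|\tilde U). \tag{13}$$
The right side sums to $e^{-\epsilon d}$, so (13) fails with at most that probability.

Let $\mathcal G$ be the intersection of all these events. Its probability is at least a negative power of $d$. By the definition of waste, on $\mathcal G$ we have
$$\Pr(Y,Z\mid H)\le e^{(wT+2\epsilon)d}\,Q(Y)\,F(Z|u(Y)). \tag{14}$$

*Step 2: harmful runs.* Define
$$\nu(m,h,s,y',z)=\Pr(m,h)\,\Pr(s)\,G(y'_{s^c}|x_{s^c})\,Q(y'_s)\,F(z|u(y')),$$
where $x$ is the input determined by $(m,h,z)$. Call $(m,h,y',z)$ *harmful* if

- $\varphi(y')$ differs from the first $k$ bits of $m$;
- the cost before the window is at most $(\Lambda(a)+\epsilon)d$;
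- $x$ and $y'$ satisfy (10).

Summing $\nu$ over $s$ makes the window's channel $G_\delta$. A change of measure to $P$ therefore gives
$$\nu(\text{harmful})\le e^{(\Lambda(a)+\epsilon+O(\Delta^2)-\alpha+o(1))d}.$$
Since $\epsilon$ is arbitrary, it suffices to prove that for large $d$,
$$\nu(\text{harmful})\ge e^{-(\Phi T+5\epsilon)d}. \tag{15}$$
By (8), one of the next two steps applies.

*Step 3: corrupting the link.* Suppose $\tau D_\pi\le\Phi$. We let the decoder see $\tilde Y$, while the encoder hears the feedback caused by $Y$.

Use (14), sum over $Z$, and apply (9). This shows that $\mathcal G\cap\{\varphi(\tilde Y)=\varphi(Y)\}$ has exponentially small probability. On the rest of $\mathcal G$, the tuple $(M,H,\tilde Y,Z)$ is harmful. An outcome has probability
$$\Pr(m,h)\Pr(s)\,G(y|x)\,Q(\tilde y_s)\,F(z|u(y)).$$
Apply (12) to the last factor. Then sum over $y_s$, which is allowed because $x$ is fixed by $(m,h,z)$. We obtain
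$$\tfrac12\Pr(\mathcal G)\le e^{(\Phi T+\epsilon)d}\,\nu(\text{harmful}),$$
and (15) follows.

*Step 4: splicing two runs.* Suppose $w+\tau I_\pi\le\Phi$. Draw two copies $(M_1,Y_1)$ and $(M_2,Y_2)$ of $(M,Y)$ independently given $\mathcal O$. They share the link outputs, and their forward outputs agree outside $S$. By Jensen's inequality, both lie in $\mathcal G$ with probability at least $\Pr(\mathcal G)^2$. We pair the encoder of the first run with the decoder of the second.

When the second run lies in $\mathcal G$, (13) and (14) give
$$\Pr(y_2\mid\mathcal O)\le e^{(wT+3\epsilon)d}\,Q(y_{2,s})\,\frac{F(z|u(y_2))}{\hat F(z|\tilde u)} .$$
When the first run also lies in $\mathcal G$, combining this with (11) gives
$$F(z|u(y_1))\,\Pr(y_2\mid\mathcal O)\le e^{(\Phi T+4\epsilon)d}\,Q(y_{2,s})\,F(z|u(y_2)). \tag{16}$$

We first show that the two runs decode differently. By (14) and (16), a value of $(\mathcal O,y_1,y_2)$ arising from two good runs has probability at most
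$$e^{((w+\Phi)T+6\epsilon)d}\,\Pr(h)\Pr(s)\,Q(y_1)\,Q(y_{2,s})\,Q(\tilde y_s)\,F(z|u(y_2)).$$
Summing over $z$ and $\tilde y_s$ leaves the pair law of (2), multiplied by the exponential factor. By (9), the probability that both runs are good and $\varphi(Y_1)=\varphi(Y_2)$ is at most $e^{-(\Delta-6\epsilon)d}$.

So with probability at least $\frac12\Pr(\mathcal G)^2$, both runs are good and $(M_1,H,Y_2,Z)$ is harmful. By (16), such a value of $(m_1,y_1,\mathcal O,y_2)$ has probability at most
$$e^{(\Phi T+4\epsilon)d}\,\Pr(m_1,h)\Pr(s)\,G(y_1|x_1)\,Q(\tilde y_s)\,Q(y_{2,s})\,F(z|u(y_2)).$$
Summing over $y_{1,s}$ and $\tilde y_s$ gives
$$\tfrac12\Pr(\mathcal G)^2\le e^{(\Phi T+4\epsilon)d}\,\nu(\text{harmful}).$$
This proves (15). $\Diamond$

### C. Combining waste and backlog

Call a grid time $a$ *admissible* if $\Lambda(a)<\alpha$ and $W(a)\ge w_1a$. Time $0$ is admissible. Let $a$ be the last admissible time, and let
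$$\ell=a-N(a)/R$$
be the backlog at that time, measured in units of the delay.

Lemma 4.1(3) gives $\ell\le1$. Parts 1 and 2 of that lemma give
$$0\le\Lambda(a)\le\alpha_1\ell-\rho(w_1-w_0)a. \tag{17}$$
Hence $\ell\ge0$ and $a\le R/(w_1-w_0)=t_{\max}-2$.

Let $b$ be the first grid time with $T=b-a\ge1-\ell+\kappa$. Then $T\le1-\ell+2\kappa\le2$ and $R(b-1)\ge N(a)+\kappa R$. Also $\Lambda(b)\le\alpha_1+O(\Delta^2)<\alpha$.

Since $b$ is not admissible, $W(b)<w_1b$. The waste rate in the window therefore satisfies $0\le w<w_1$. In particular $w_1>0$, so $\Phi<\Delta/v$. By (3), every $\pi$ then has
$$\tau D_\pi\le\Phi\qquad\text{or}\qquad\Delta+\tau I_\pi\le(1+v)\Phi .$$
The second alternative says that $w_1+\tau I_\pi\le\Phi$. Thus (8) holds. Lemma 4.2 and (17) now give
$$\alpha\le\alpha_1\ell+\alpha_1(1-\ell+2\kappa)+O(\Delta^2).$$
For small $\Delta$ this contradicts (4). Theorem 3.1 is proved. $\Box$

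### D. Comments

Drawing two runs around a common degraded observation resembles the Elias argument for minimum distance [18]. Including $Z$ in that observation keeps the feedback from revealing the splice. Its price is the information that the link carries.

Positivity of $P$ is used in (10), and it cannot simply be dropped. On an erasure channel, noiseless feedback of arbitrarily small rate attains the uncertainty-focusing bound at high rates [6].

## V. Achievability for general feedback links

Choose $\pi$ for which all three terms of (3) exceed $\bar\alpha$. There is then a $\bar\beta\in[0,\bar\alpha]$, either zero or smaller than $\lambda I_\pi$, such that
$$v\bar\alpha+(\bar\alpha-\bar\beta)<1. \tag{18}$$
Put $\alpha=\bar\alpha\Delta$ and $\beta=\bar\beta\Delta$. We construct an anytime code with exponent $\alpha-O(\Delta^2)$. This suffices, because $\bar\alpha$ can first be increased slightly.

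### A. Signatures and alarms

Divide time into *chunks* of $c$ forward channel uses. In each chunk the decoder sends either an alarm or the *signature* of some object. The encoder holds an object of its own, and tests whether its signature was sent. Fresh common randomness is used in every chunk.

**Lemma 5.1.** There is $\gamma>0$, independent of $\Delta$, with the following property. For small $\Delta$ and all sufficiently large $c$, there is a test that

1. fails with probability at most $e^{-c\gamma\Delta}$ if the encoder's own signature is sent;
2. passes with probability at most $e^{-c\beta}$ if another signature is sent;
3. passes with probability at most $e^{-c\alpha}$ if the alarm is sent.

The three probabilities do not depend on the objects involved.

*Proof.* See Appendix B.

### B. The scheme

Fix $g\in(0,C/2)$, independent of $\Delta$, with $2\bar\alpha g\le\gamma C$. Choose $R_1\in(R,R+\Delta^2)$. Take both to be rational multiples of $\ln2$. Put
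$$\rho=\frac\alpha R,\qquad\sigma=\frac\alpha g,\qquad\theta=\frac1{1+\sigma},\qquad\xi=\frac{\rho}{\theta(1-\beta/g)} .$$
Let $q$ be a capacity-achieving input law with variance $V$. For $(X,Y)\sim q\times P$, define
$$\Gamma(s)=-\ln\mathbb E\Big[\Big(\frac{\sum_xq(x)P(Y|x)^\theta}{P(Y|X)^\theta}\Big)^{s}\Big].$$
Note that $\Gamma(\sigma)=E_0(\sigma,q)$. Appendix A shows that $\Gamma(s)=sC-s^2V/2+O(\Delta^3)$ for $s=O(\Delta)$. For small $\Delta$ we therefore have $\rho g\le\gamma\Delta$, $\xi\le\frac12$, and
$$\chi:=\Gamma(\xi)-\xi(R_1+\alpha-\theta\beta)=\xi\Delta\big(1-v\bar\alpha-\bar\alpha+\bar\beta+O(\Delta)\big)>0, \tag{19}$$
$$\Gamma(\sigma)-\sigma R_1>-\sigma^2V. \tag{20}$$

Fix $\Delta$. Choose an integer $L\ge2$ with $(L-1)\chi\ge2\rho R_1$. Then take $c$ large, with $cR_1/\ln2$ and $cg/\ln2$ integers. Below, $K$ denotes constants that may depend on these choices, but not on time or delay.

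**The encoder.** Arriving bits wait in a first-in-first-out queue. At the start of each chunk the encoder removes a string, called a *symbol*, from the queue.

- If fewer than $cR_1$ nats are waiting, the symbol is *empty*.
- Otherwise, if the test on the previous chunk's feedback passes, the symbol is *long* and has $cR_1$ nats.
- Otherwise it is *short* and has $c(R_1-g)$ nats.

A *path* is a sequence of symbols. Every path has an independent random codeword of $c$ letters drawn iid from $q$. In chunk $t$ the encoder sends the codeword of its first $t$ symbols. The object it tests before chunk $t$ is its own first $(t-L)^+$ symbols.

**The decoder.** Let $\mathcal Y_t$ consist of the forward outputs and forward codebooks through chunk $t$. Let $\mu_t$ be the posterior law of the encoder's path given $\mathcal Y_t$.

Two paths of length $t$ are at *depth* $\ell$ if their longest common prefix has length $t-\ell$. A path $h$ with $\mu_t(h)>0$ is *dominant at time $t$* if
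$$\sum_{h'\text{ at depth }\ell\text{ from }h}\mu_t(h')^\theta<e^{-\alpha c(\ell-L)^+}\mu_t(h)^\theta\qquad\text{for all }\ell\ge L-1. \tag{21}$$
Two dominant paths have depth at most $L-2$, since otherwise each would be likelier than the other. So the paths dominant at time $t-2$ share their first $(t-L)^+$ symbols.

During chunk $t-1$ the decoder sends the signature of that shared prefix. If no path is dominant, it sends the alarm. When a bit is due, the decoder outputs its MAP estimate given $\mathcal Y_n$, where $n$ is the last completed chunk. Neither encoder depends on $d$.

A path has one of three *statuses* in chunk $t$. It is *endorsed* if the signature of its own prefix was sent, *rejected* if another signature was sent, and *alarmed* otherwise. The status is determined by the path and $\mathcal Y_{t-2}$.

The randomness of each test is used nowhere else. We may therefore replace the tests by independent coins, one for each chunk and status. It follows that
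$$\mu_t(h)\propto\prod_{j\le t}p_j(h)\,e^{-cr_j(h)}\,P\big(Y_{[j]}\mid X(h_1^j)\big). \tag{22}$$
Here $Y_{[j]}$ is the output in chunk $j$, and $cr_j(h)$ is the size of the $j$th symbol in nats. The factor $p_j(h)$ is the probability of that size, given the queue and status implied by $h$.

We will often sum the $\theta$th powers of the factors $p_je^{-cr_j}$ over all possible next symbols. Suppose long symbols have $p_j\le e^{-cx}$, where $0\le x\le\alpha$, and bound the other $p_j$ by one. Since $(1-\theta)g=\theta\alpha$, the sum is at most
$$\Omega(x)=3\,e^{c((1-\theta)R_1-\theta x)}. \tag{23}$$

### C. Analysis of the queue

Let $J_n=c\sum_{j\le n}(R-r_j)$ be the backlog of the true path.

**Lemma 5.2.** For large $c$, $\ \sup_n\mathbb E\,e^{\rho J_n}<\infty$.

*Proof.* Scan backward from chunk $n$, cutting time into pieces. At the current chunk $t$, proceed as follows.

- If $t=0$ or the symbol is empty, stop and set $t_0=t$.
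- If the symbol is long, or the true path is endorsed, make $\{t\}$ a piece. Move to $t-1$.
- Otherwise the true path was not dominant at time $t-2$. Take the least $\ell\ge L-1$ for which (21) failed, and put $m=t-2-\ell$. Make $(m,t]$ a piece, called a *detour*. Move to $m$.

The stopping rule gives $J_{t_0}\le2cR_1$. The *record* of the scan lists, for each chunk in $(t_0,n]$, the symbol size, the true path's status, and whether a piece starts there. There are at most $18^{n-t_0}$ records.

Fix $t_0$ and a record. Condition on the message bits and on the history through chunk $t_0$. Generate the forward channel by drawing an independent output for every time and input letter. Consider the *forced run*, which uses the same codebooks and channel draws but takes its symbol sizes from the record. It coincides with the actual run whenever the record occurs. We attach to each piece a necessary event, and multiply its probability by $\prod_je^{\rho c(R-r_j)}$ over that piece.

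A single long symbol contributes at most $e^{-\rho c(R_1-R)}$. A single short symbol requires an endorsed test to fail. Since $\rho g\le\gamma\Delta$, it obeys the same bound.

Now consider a detour $(m,t]$. Call chunk $j$ *mature* if $j>m+L$. The competing paths leave the true path in chunk $m+1$. So they are all rejected in any mature chunk in which the true path is endorsed. Put $x_j=\beta$ in those chunks and $x_j=0$ in the others.

The detour requires the recorded coin outcomes and the failure of (21). In that failure event, replace the competitors' $p_j$ by the deterministic upper bounds behind $\Omega(x_j)$. This only enlarges the event. It now depends only on the codebooks and channel draws of chunks $m+1,\dots,t-2$.

Apply Markov's inequality over the competitors' codewords, given the true codewords and outputs. Then use $\min(1,z)\le z^\xi$ and average. The resulting bound is a product, in which chunk $j\in(m,t-2]$ contributes
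$$e^{\rho c(R-r_j)}\,p_j\left[\frac{e^{c\alpha\mathbf 1\{j\text{ mature}\}}\,\Omega(x_j)}{(p_je^{-cr_j})^\theta}\right]^{\xi}e^{-c\Gamma(\xi)} .$$
Here $p_j$ and $r_j$ belong to the true path, and records with some $p_j=0$ are omitted. By (19) and (23), this contribution is at most $3e^{-c(\rho(R_1-R)+\chi)}$ times
$$p_j^{1-\xi\theta}\exp\Big(c\big[\xi\theta(\beta-x_j)-\xi\alpha\mathbf 1\{j\text{ not mature}\}-(\xi\theta-\rho)(R_1-r_j)\big]\Big).$$
This last expression is at most one in every case.

- If $j$ is not mature, use $\theta\beta\le\alpha$.
- If $j$ is mature and the true path is endorsed, then $x_j=\beta$.
- If the symbol is short or empty, then $(\xi\theta-\rho)(R_1-r_j)\ge(\xi\theta-\rho)g=\xi\theta\beta$.
- If the symbol is long and the true path is not endorsed, then $p_j\le e^{-c\beta}$ and $1-\xi\theta\ge\xi\theta$.

Each of the last two chunks of the detour contributes at most $e^{\rho cR_1}e^{-\rho c(R_1-R)}$. The choice of $L$ absorbs the two factors $e^{\rho cR_1}$.

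Every piece thus contributes at most $3e^{-\rho c(R_1-R)}$ per chunk. The events attached to different pieces use disjoint randomness, so they are independent. Hence
$$\mathbb E\,e^{\rho J_n}\le e^{2\rho cR_1}\sum_{j\ge0}\big(54\,e^{-\rho c(R_1-R)}\big)^j,$$
which is finite for large $c$. $\Diamond$

### D. Analysis of the probability of error

Put $\alpha_0=\alpha-\sigma^2V$, which is positive for small $\Delta$. For a set $A$ of paths of length $t\le n$, let $\mu_n(A)$ be the posterior mass of their extensions. Let $\Sigma_n(A)$ be the sum of $\mu_n(h)^\theta$ over those extensions. Let $\mathcal A_{t,n}$ be the event that chunks $t+3,\dots,n$ are all alarmed.

**Lemma 5.3.** Let $A$ and $A'$ be disjoint sets of paths of length $t$. For large $c$,
$$\mathbb E\big[\mathbf 1_{\mathcal A_{t,n}}\,\mu_n(A)\mu_n(A')\,\big|\,\mathcal Y_t\big]\le Ke^{-\alpha_0c(n-t)}\,\Sigma_t(A)\,\Sigma_t(A')^\sigma .$$

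*Proof.* Let $\Psi_j=\Sigma_j(A)\Sigma_j(A')^\sigma$. Then
$$\mu_n(A)\mu_n(A')\le\mu_n(A)^\theta\mu_n(A')^{\theta\sigma}\le\Psi_n .$$
Since $\theta(1+\sigma)=1$, $\Psi_j$ is homogeneous of degree one in the posterior. Averaging it over the output of chunk $j$ therefore amounts to summing its unnormalized form over all outputs.

Extensions of $A$ and of $A'$ have independent codewords. Averaging over them, with Jensen's inequality for the power $\sigma$, gives
$$\mathbb E[\Psi_j\mid\mathcal Y_{j-1}]\le\Omega(x)^{1+\sigma}e^{-c\Gamma(\sigma)}\Psi_{j-1}.$$
We may take $x=\alpha$ in an alarmed chunk and $x=0$ in any chunk. For $x=\alpha$ the multiplier is at most $9e^{c(\sigma R_1-\alpha-\Gamma(\sigma))}$. By (20), this is at most $e^{-c\alpha_0}$ for large $c$.

Whether chunk $j$ is alarmed is known from $\mathcal Y_{j-1}$, so the bound can be iterated. The first two chunks contribute only a constant. $\Diamond$

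Fix a bit $i$ and a delay $d$. Let $n$ be the last chunk completed by the deadline. Call a path *deficient* if it carries fewer than $i$ bits. Let $\epsilon_m$ be the probability that the first $m$ true symbols are deficient. That event forces $J_m>R(d-c(n-m+1))$. By Lemma 5.2,
$$\epsilon_m\le Ke^{-\alpha_0(d-c(n-m))^+}. \tag{24}$$

Draw two paths independently from $\mu_n$. If the conditional MAP error probability is $e\le\frac12$, two posterior samples of $B_i$ disagree with probability $2e(1-e)\ge e$. So it suffices to bound the probability that the longest common prefix of the two paths is deficient. Let $m'$ be its length. Let $t\le n$ be the last time at which a dominant path existed; time $0$ always qualifies.

*Case 1: $m'\ge t$.* The value $m'=n$ contributes at most $\epsilon_n$. If $m'=m<n$, then $\mathcal A_{m+1,n}$ holds. Apply Lemma 5.3 at time $m+1$ to each pair of distinct one-symbol extensions of a deficient path of length $m$. There are boundedly many pairs per parent. For each pair, $\Psi_{m+1}$ is at most the parent's mass under $\mu_{m+1}$. The contribution is therefore at most $Ke^{-\alpha_0c(n-m)}\epsilon_m$.

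*Case 2: $m'<t$.* Fix $t$, and let $h^*$ be a likeliest dominant path at time $t$. No path at depth below $L-1$ from $h^*$ is likelier, since it would be dominant too. There are boundedly many such paths. Together with (21), this gives
$$\sum_{h\text{ at depth }\ell\text{ from }h^*}\Big(\frac{\mu_t(h)}{\mu_t(h^*)}\Big)^\theta\le Ke^{-\alpha c\ell}\qquad\text{for all }\ell\ge0. \tag{25}$$
Hence $\sum_h\mu_t(h)^\theta\le K$ and $\mu_t(h^*)\ge1/K$. The latter bound implies
$$\Pr(h^*\text{ exists and its first }m\text{ symbols are deficient})\le K\epsilon_m. \tag{26}$$

The two samples have distinct prefixes of length $t$. Let $h$ be the one that leaves $h^*$ first, and suppose it shares $m$ symbols with $h^*$. Then $m\le m'$, so the first $m$ symbols of $h^*$ are deficient. Also $\mathcal A_{t,n}$ holds.

Apply Lemma 5.3 with $A=\{h\}$ and with $A'$ the set of all other paths of length $t$. Sum over $h$ at depth $t-m$ using (25), and then average using (26). The pair $(m,t)$ contributes at most
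$$Ke^{-\alpha_0c(n-t)}e^{-\alpha c(t-m)}\epsilon_m\le Ke^{-\alpha_0c(n-m)}\epsilon_m .$$

Adding the two cases and using (24),
$$\Pr(\widehat B_i\ne B_i)\le K\sum_{m=0}^n(n-m+1)\,e^{-\alpha_0c(n-m)}\epsilon_m\le K(1+d^2)e^{-\alpha_0d}.$$
This holds for every $i$ and $d$, and $\alpha_0=\alpha-O(\Delta^2)$. Theorem 3.2 is proved. $\Box$

The corollaries are proved in Appendix C.

## VI. Conclusions

Near capacity, feedback does two jobs in a fixed-delay system. It tells the encoder when to slow down, and it checks the decoder's beliefs. The first job needs reliability but almost no rate. The second needs a rate equal to the target exponent, and any shortfall is paid for nat for nat on the forward channel. Formula (3) describes the best way for a single noisy link to do both.

Three questions remain. One is the exact exponent with a weak link at rates away from capacity. Another is the corresponding law for forward channels with zeros, where checking can be free. The third is whether the same slopes can be reached with efficient decoding and without common randomness.

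## Appendix: Extended proofs

### A. Expansions

Since $P$ is positive, $E_0(\rho,q)$ is smooth. Uniformly in $q$,
$$E_0(\rho,q)=\rho I(q,P)-\tfrac12\rho^2V(q)+O(\rho^3),$$
where $V(q)$ is the variance of the information density under $q$. As $\rho\to0$, every limit point of the maximizing laws achieves capacity. Since $V(q)$ is continuous and $I(q,P)\le C$, we get $E_0(\rho)\le\rho C-\rho^2V/2+o(\rho^2)$. A capacity-achieving law with variance $V$ gives the reverse inequality.

For $\Gamma$, put $\eta=1-\theta=O(\Delta)$ and $\imath=\imath(X,Y)$. The logarithm of the ratio in the definition of $\Gamma$ is
$$-\theta\,\imath+\ln\mathbb E[e^{-\eta\imath}\mid Y]=-\imath+\eta\,(\imath-\mathbb E[\imath\mid Y])+O(\eta^2).$$
This bounded variable has mean $-C+O(\Delta^2)$ and variance $V+O(\Delta)$. Its cumulant expansion gives $\Gamma(s)=sC-s^2V/2+O(\Delta^3)$ for $s=O(\Delta)$.

### B. Proof of Lemma 5.1

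Choose $\lambda'<\lambda$ such that $\bar\alpha<\lambda'D_\pi$, and such that $\bar\beta<\lambda'I_\pi$ if $\bar\beta>0$. For small $\Delta$, each chunk contains at least $n=\lfloor\lambda'\Delta c\rfloor$ link uses.

Draw an alarm word $\tilde U$ of length $n$ iid from the first marginal of $\pi$. Given $\tilde U$, draw the signatures independently through $\pi(u|\tilde u)$. Put $\bar F(z|\tilde u)=\sum_u\pi(u|\tilde u)F(z|u)$. An encoder with signature $U$ passes the received word $Z$ if
$$F(Z|U)\ge e^{c\beta}\bar F(Z|\tilde U)\qquad\text{and}\qquad F(Z|U)\ge e^{c\alpha}F(Z|\tilde U).$$
Omit the first condition when $\bar\beta=0$.

Given $(\tilde U,U)$, the word $Z$ has law $\bar F(\cdot|\tilde U)$ if another signature is sent. It has law $F(\cdot|\tilde U)$ if the alarm is sent. Markov's inequality gives claims 2 and 3.

If $U$ is sent, the two log likelihood ratios are sums of $n$ iid terms. These terms are bounded below and have means $I_\pi$ and $D_\pi$; those of the second sum may equal $+\infty$. The thresholds per term tend to $\bar\beta/\lambda'$ and $\bar\alpha/\lambda'$, which are below the means and do not depend on $\Delta$. Chernoff's bound gives claim 1. $\Diamond$

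### C. Proofs of the corollaries

*Corollary 3.1.* For a noiseless link, $\tau I_\pi\le R_f$. So Theorem 3.1 gives the upper bound uniformly.

For the lower bound, it suffices to consider sequences with $\Delta\to0$ and $R_f/\Delta\to r\in[0,\infty]$. Take $0<\bar\alpha<\min\{1/v,(1+r)/(1+v)\}$. Then (18) holds for some $\bar\beta\in[0,\bar\alpha]$ that is zero or smaller than $r$.

Reserve one link word per chunk as the alarm. Draw signatures uniformly from the other words, and pass only on exact agreement. The errors in claims 1 and 3 of Lemma 5.1 never occur. The error in claim 2 has probability $e^{-c(R_f-o(1))}$ as $c\to\infty$. Thus the lemma holds with $\gamma=1$, even when $r=0$, and Section V applies unchanged. $\Box$

*Corollary 3.2.* We have $\max_\pi I_\pi=C_F$ and $\max_\pi D_\pi=C_1(F)$. Also
$$D_\pi=I_\pi+\mathbb E\,D\big(\bar F(\cdot|\tilde U)\,\|\,F(\cdot|\tilde U)\big)\ge I_\pi .$$
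The second term of (3) reaches $1/v$ exactly when $\lambda I_\pi\ge1/v$, and the third term then reaches it too. This proves part 1. Under the hypothesis of part 2, the third term is the smallest for every $\pi$, and maximizing it gives $\lambda C_1(F)$. $\Box$
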